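\documentclass[11pt,leqno]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\ALG}{\textsf{ALG-pay}}
\newcommand{\ALGT}{\textsf{ALG-tuned}}

\title{Online Joint Replenishment with Holding and Delay Costs:\\
A Short Proof by Paying in Advance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Joint Replenishment Problem (JRP) with holding and delay costs, each demand may be served before or after its desired time, at a price given by its own monotone cost function. Shmoys, Suriyanarayana and Umboh recently proved that this problem has a deterministic $5$-competitive algorithm. Their algorithm grows a wavefront dual solution and simulates its future, and much of their analysis deals with simulations that later arrivals invalidate.

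We give a short, self-contained proof of their theorem, using a different algorithm that simulates nothing. It is a known counter-based algorithm for hard deadlines with one change: money spent on behalf of a demand also widens the interval in which that demand may be served. The algorithm costs at most five times the money it is forced to spend, and one charging argument shows that this amount is at most the optimum. The same proof gives the ratio $2L+1$ for multi-level aggregation with holding and delay costs on trees with $L$ levels. A small modification lowers the ratio to $3.957$ for the JRP and to $L+\ln L+2$ for trees.
\end{abstract}

\section{Introduction}

A supplier saves money by serving many demands with one order, but the demands in a batch rarely want to be served at the same time. Those served early incur a holding cost, and those served late incur a delay cost. The Joint Replenishment Problem (JRP) models this trade-off when there are several item types: an order has a fixed cost, plus a further cost for each type that it contains. In the online problem, demands are revealed over time and decisions are final.

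With only delay costs, Buchbinder et al.~\cite{BKLMS} gave a $3$-competitive primal-dual algorithm, and with hard deadlines the best deterministic ratio is $2$ \cite{BBCJNS}. Moseley, Niaparast and Ravi~\cite{MNR} introduced the online model with both holding and delay costs, and obtained the ratio $30$ when all demands share the same cost functions. Two independent papers then allowed arbitrary monotone demand-specific functions. Azar and Lewkowicz~\cite{AL} obtained the ratio $16$. Shmoys, Suriyanarayana and Umboh~\cite{SSU} obtained the ratio $5$, as well as $1+\phi$ for a single item type, where $\phi$ is the golden ratio.

The proof in \cite{SSU} is the only one we know that reaches the ratio $5$. It maintains a dual solution and simulates its future growth at every order. Since a simulation can turn out to be wrong, the argument clips cost functions, lets the dual variables of served demands keep growing, and distinguishes several kinds of orders, over more than a dozen lemmas.

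Our main result is a short proof of the same theorem: the JRP with arbitrary monotone demand-specific holding and delay costs has a deterministic, polynomial-time, $5$-competitive algorithm (Theorem~\ref{thm:main}). Our algorithm gives each demand a budget, and serves it only at a time whose cost the budget covers. The last such time acts as a deadline. We track one quantity, the total amount $F$ spent because a deadline has been reached, and show that the algorithm costs at most $5F$ and that $F\le\OPT$. The proof is complete at the end of Section~\ref{sec:jrp} and uses no outside result.

The argument for $F\le \OPT$ works on any rooted tree. It therefore also handles multi-level aggregation with holding and delay costs, an extension suggested in \cite{SSU}, with ratio $2L+1$ on trees with $L$ levels (Section~\ref{sec:tree}). For delay costs alone, the ratio $2L$ was recently obtained by Ahmadian et al.~\cite{ACKPZ}. With holding costs, the only earlier bound we know for general trees is that of Azar and Iluz~\cite{AI}, whose randomized algorithm allows non-monotone costs but has a ratio that grows with the number of demands. In Section~\ref{sec:tuned} we tune the algorithm. This recovers the single-item ratio $1+\phi$, and gives $3.957$ for the JRP and $L+\ln L+2$ for trees. To our knowledge, the last two bounds are new.

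Our algorithm adapts a scheme for aggregation with hard deadlines, in which each node that is ordered invests its own cost in the most urgent requests below it. The scheme appears in the work of Azar and Touitou~\cite{AT19} and McMahan~\cite{McM}, and the version closest to ours is that of Ahmadian et al.~\cite{ACKPZ}. The quantity $F$ plays the role of their unpaid cost of critical paths. The idea of paying for a node with the investments made at its previous order is used in \cite{McM,ACKPZ}, and our safe payments are relatives of the overdue nodes of \cite{BBB,McM}.

The budgets have precedents too. The interval of times that a demand can afford is used in offline primal-dual algorithms \cite{LRS,SSU}, delay is paid for in advance in \cite{AT20}, and delay is modelled by time windows with penalties in \cite{GKP}. What we add is to let each investment raise a counter and a budget together, and to count the investments in a way that needs no recursive charging. Early service then needs no rule of its own. In \cite{SSU,AL}, demands are ranked by when their delay cost would reach their current holding cost, and here that ranking results from always paying the earliest deadline.

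\section{Preliminaries}

We use the model of \cite{SSU}, and write $[k]=\{1,\dots,k\}$.

\paragraph{The Joint Replenishment Problem with Holding and Delay Costs:}
There are timesteps $[T]$, item types $[N]$, a general ordering cost $K_0\ge0$, and item ordering costs $K_1,\dots,K_N\ge0$. An order for a set $U$ of item types costs $K_0+\sum_{i\in U}K_i$, and can serve any number of demands of those types.

Each demand $d$ in a finite set $D$ has an item type, an arrival time $a_d\in[T]$, a desired service time $t_d\in[T]$ with $t_d\ge a_d$, and a \emph{holding-delay cost} $H^d_s\in[0,\infty]$ for being served at time $s$. This cost is infinite for $s<a_d$, non-increasing for $s\le t_d$, zero at $s=t_d$, and non-decreasing for $s\ge t_d$. Every demand must be served, and we minimize the sum of the ordering and holding-delay costs. An online algorithm learns of $d$, including the function $H^d$, at the start of timestep $a_d$. We write $\OPT$ both for a fixed optimal offline solution and for its cost.

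\paragraph{Nodes and paths:}
To treat general orders and item orders alike, we view $0,1,\dots,N$ as the \emph{nodes} of a tree with root $0$ and leaves $1,\dots,N$. Ordering node $v$ costs $K_v$, and a node can be ordered only in a timestep in which its ancestors are ordered. The \emph{path} of a demand of type $i$ is $(0,i)$, so a demand can be served when its whole path is ordered. Let $D_v$ be the set of demands whose path contains $v$.

\section{The Joint Replenishment Problem}\label{sec:jrp}

\subsection{Algorithm Description}

The algorithm, which we call \ALG, works by paying demands. A payment raises the demand's budget, and also counts toward the next node that the demand needs. A node is ordered once it has been paid for. It then receives an allowance equal to its cost, which it pays to its most urgent demands.

\paragraph{Budgets, windows and counters:}
Each demand has a \emph{budget} $b_d$ and each node has a \emph{counter} $c_v\in[0,K_v]$. All start at $0$ and carry over between timesteps. The \emph{window} and the \emph{deadline} of $d$ are
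\[
W_d=\{s\in[T]: H^d_s\le b_d\}\qquad\text{and}\qquad r_d=\max W_d .
\]
By monotonicity, $W_d$ is an interval containing $t_d$. Budgets never decrease, so neither do deadlines.

\paragraph{Serving demands:}
Let $\tau$ be the current time. A demand is \emph{pending} if it has arrived and has not been served. A node is \emph{open} if the algorithm has already ordered it in timestep $\tau$, and \emph{closed} otherwise. One rule is in force throughout Algorithm~\ref{alg}: \emph{a pending demand $d$ is served as soon as its whole path is open and $\tau\in W_d$.}

\begin{algorithm}[H]
\caption{\ALG}\label{alg}
\begin{algorithmic}[1]
\For{$\tau=1,\dots,T$}
  \While{some pending demand $d$ has $r_d=\tau$}
    \State \textsc{Pay}$(d,\infty)$\label{line:forced}
  \EndWhile
\EndFor
\Statex
\Function{Pay}{$d,\beta$}
  \State Let $v$ be the first closed node on the path of $d$, if there is one.
  \If{$v$ exists and $c_v=K_v$}
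    \State \textsc{Order}$(v)$ and \Return $0$
  \EndIf
  \State Raise $b_d$ and $c_v$ (if $v$ exists) equally, until $b_d$ has risen by $\beta$, $c_v=K_v$, or $W_d$ grows.\label{line:raise}
  \State \Return the amount by which $b_d$ rose
\EndFunction
\Statex
\Procedure{Order}{$v$}
  \State Order $v$ at time $\tau$. Set $c_v\gets0$, and set the allowance $\beta_v\gets K_v$.
  \While{$\beta_v>0$ and $D_v$ contains a pending demand}
    \State Let $d$ be a pending demand of $D_v$ with the earliest deadline.
    \State $\beta_v\gets\beta_v-{}$\textsc{Pay}$(d,\beta_v)$\label{line:node}
  \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Payments:}
An execution of line~\ref{line:raise} is a \emph{payment} to $d$. Its amount is the rise in $b_d$, and its window and deadline are those of $d$ when it begins. If $v$ exists, the payment is \emph{credited to} $v$. The payment is \emph{forced} if its call to \textsc{Pay} came directly from line~\ref{line:forced}, and it is \emph{made by} $w$ if the call came directly from line~\ref{line:node} of \textsc{Order}$(w)$. Let $F$ be the total amount of the forced payments.

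We will use three facts about the algorithm.
\begin{enumerate}
\item[(i)] Every pending demand has $r_d\ge\tau$. This holds on arrival, and time advances only when no pending demand has $r_d=\tau$. In particular, every demand is served by the end of timestep $T$.
\item[(ii)] A payment made by $w$ goes to a demand in $D_w$. It can be credited only to a proper descendant of $w$, because $w$ and its ancestors are open.
\item[(iii)] A payment whose window contains the current time is credited to some node, since otherwise its demand would already have been served. In particular, forced payments are finite.
\end{enumerate}
Every call to \textsc{Pay} orders a node, fills a counter, exhausts an allowance, or enlarges a window. Each of these events happens $O(T)$ times per node or demand, so the algorithm stops after $O((N+|D|)T)$ calls.

\subsection{5-competitive analysis}

We first bound the cost of the algorithm in terms of $F$.

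\begin{lemma}\label{lem:cost}
The cost of \ALG{} is at most $5F$.
\end{lemma}

\begin{proof}
Let $G$ and $I$ be the algorithm's general and item ordering costs. Each order of a node $v$ uses up $K_v$ of the credit to $v$, and lets $v$ make payments totalling at most $K_v$. By (ii), only forced payments are credited to the root, so $G\le F$. Also by (ii), only forced payments and payments made by the root are credited at all, so $G+I\le F+G$, that is, $I\le F$. Every demand is served inside its window, so the holding-delay cost is at most $\sum_d b_d$. This sum is the total of all payments, which is at most $F+G+I\le3F$.
\end{proof}

It remains to show that $F\le\OPT$. Let $C^*$ and $H^*$ be the ordering and holding-delay costs of $\OPT$, and let $s_d$ be the time at which $\OPT$ serves $d$. Consider a payment to $d$ at time $\tau$ with deadline $r$.
\begin{itemize}
\item It is a \emph{hit} if its window contains $s_d$, and a \emph{miss} otherwise.
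\item It is \emph{safe} if it is forced, or if it is made by a node that $\OPT$ does not order during $(\tau,r]$.
\end{itemize}
Let $R$ be the total of the safe payments made by nodes, so that all safe payments total $F+R$. We will bound this total by $H^*+C^*+R$. The misses are paid for by $H^*$.

\begin{lemma}\label{lem:miss}
The misses total at most $H^*$.
\end{lemma}

\begin{proof}
A miss to $d$ begins with $b_d<H^d_{s_d}$. It stops at the latest when $b_d=H^d_{s_d}$, because the window grows then. So the misses to $d$ total at most $H^d_{s_d}$.
\end{proof}

The next lemma is the reason for paying the earliest deadline first.

\begin{lemma}\label{lem:back}
Suppose that a safe payment to $d$ at time $\tau$ is credited to $v$, that the algorithm last ordered $v$ at a time $u\ge a_d$, and that $\OPT$ does not order $v$ during $(u,\tau]$. Then at time $u$, node $v$ spent its entire allowance on safe payments.
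\end{lemma}

\begin{proof}
Let $r$ be the deadline of the given payment. If the payment is forced, then $(\tau,r]$ is empty. If it is made by $w$, then $\OPT$ does not order $w$ during $(\tau,r]$, and $w$ is an ancestor of $v$ by (ii). In both cases, $\OPT$ does not order $v$ during $(\tau,r]$, and hence not during $(u,r]$.

The demand $d$ had arrived by time $u$ and is still pending at time $\tau>u$. So throughout the call \textsc{Order}$(v)$ at time $u$, it was a pending demand of $D_v$ with deadline at most $r$. Therefore that call ended only when the allowance was exhausted, and every payment made by $v$ in it had deadline at most $r$. All of these payments are safe.
\end{proof}

We can now account for the remaining safe payments.

\begin{lemma}\label{lem:hit}
The safe hits total at most $C^*+R$.
\end{lemma}

\begin{proof}
Consider a safe hit to $d$ at time $\tau$ with deadline $r$, so that $s_d\le r$. If it is forced, then $r=\tau$. If it is made by $w$, then $\OPT$ orders $w$ at time $s_d$, so $s_d\notin(\tau,r]$. In both cases $s_d\le\tau$, and $\tau\le r$ by (i). The payment's window is an interval containing $s_d$ and $r$, so it contains $\tau$. By (iii), the payment is credited to some node.

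The times at which the algorithm orders a node $v$ cut $(0,T]$ into disjoint intervals $(u,u']$, which we call the \emph{cycles} of $v$. The payments credited to $v$ during one cycle total at most $K_v$, since $c_v$ is not reset between any two of them. If they include safe hits, we charge these as follows.
\begin{itemize}
\item If $\OPT$ orders $v$ during $(u,u']$, we charge them to the cost $K_v$ of that order.
\item Otherwise, take any one of them, say to $d$ at time $\tau$. Since $\OPT$ orders $v$ at time $s_d\le\tau\le u'$, we must have $a_d\le s_d\le u$. In particular $u\ge 1$, so the algorithm ordered $v$ at time $u$. By Lemma~\ref{lem:back}, node $v$ made safe payments totalling $K_v$ at time $u$, and we charge to those.
\end{itemize}
Distinct cycles of $v$ are disjoint and have distinct left endpoints, so no part of $C^*$ or of $R$ is charged twice.
\end{proof}

\begin{theorem}\label{thm:main}
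\ALG{} is a deterministic, polynomial-time, $5$-competitive algorithm for the JRP with arbitrary monotone demand-specific holding and delay costs.
\end{theorem}

\begin{proof}
Every safe payment is a miss or a hit, so Lemmas~\ref{lem:miss} and~\ref{lem:hit} give $F+R\le H^*+C^*+R$. Since $R$ is finite, $F\le\OPT$. By Lemma~\ref{lem:cost}, the algorithm costs at most $5\OPT$.
\end{proof}

\section{Extending to Multi-Level Aggregation}\label{sec:tree}

In multi-level aggregation, the nodes form an arbitrary rooted tree with costs $K_v\ge 0$. The root has depth $1$, and the largest depth is $L$. Each demand is located at a node, and its path runs from the root to that node. Single-item lot-sizing is the case $L=1$, and the JRP is the case $L=2$. Algorithm~\ref{alg}, facts (i)--(iii) and Lemmas~\ref{lem:miss}--\ref{lem:hit} apply word for word, so $F\le\OPT$ still holds. Only Lemma~\ref{lem:cost} used the depth.

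\begin{theorem}\label{thm:tree}
\ALG{} is $(2L+1)$-competitive for multi-level aggregation with arbitrary monotone holding and delay costs.
\end{theorem}

\begin{proof}
Let $C_j$ be the algorithm's ordering cost at depth $j$. By (ii), a payment credited at depth at most $m$ is either forced or made by a node of depth less than $m$. Hence
\[
C_1+\dots+C_m\le F+C_1+\dots+C_{m-1},
\]
so $C_m\le F$ for every $m$. The ordering cost is thus at most $LF$. The holding-delay cost is at most the total of all payments, which is at most $F+C_1+\dots+C_L\le(L+1)F$.
\end{proof}

Suppose there are only delay costs, so that $t_d=a_d$ for all $d$. A node of depth $L$ then makes no payments, because its pending demands are all served when it opens. The bound becomes $2L$, which is the ratio of \cite{ACKPZ}.

\begin{remark}
The analysis in \cite{SSU} compares against the linear programming relaxation, and $F$ is a lower bound on that as well. Take a fractional solution that orders $v$ at time $s$ to the extent $y^v_s$, and serves $d$ at time $s$ to the extent $x^d_s$. We may assume that $\sum_s x^d_s=1$, that $x^d_s\le y^v_s$ for $d\in D_v$, and that $y^v_s\le y^w_s$ when $w$ is an ancestor of $v$. Let $C^*$ and $H^*$ be its two costs, and write $x^d(J)$ and $y^v(J)$ for sums over $s\in J$.

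Consider a payment to $d$ made by $w$ at time $\tau$, with window $W$ and deadline $r$; for a forced payment, let $w$ be the root. Count it as safe to the extent $\sigma=\max\{0,1-y^w((\tau,r])\}$, and as a miss to the extent $\mu=1-x^d(W)$. Let $R$ be the $\sigma$-weighted total of the payments that are not forced. The proof of Lemma~\ref{lem:miss}, applied to each time $s$, bounds the $\mu$-weighted total of all payments by $H^*$.

If $\sigma>\mu$, then $\sigma-\mu=x^d(W)-y^w((\tau,r])\le x^d(W\cap[1,\tau])$. So $\tau\in W$, and the payment is credited to some node $v$ in some cycle $(u,u']$. If $a_d>u$, then $\sigma-\mu\le y^v((u,u'])$. If $a_d\le u$, then as in Lemma~\ref{lem:back}, node $v$ spent $K_v$ at time $u$ on payments with deadline at most $r$. With $\sigma'$ the least safety of those payments,
\[
\sigma-\mu\le 1-y^v((\tau,r])=y^v((u,\tau])+1-y^v((u,r])\le y^v((u,u'])+\sigma'.
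\]
At most $K_v$ is credited in each cycle, so the $(\sigma-\mu)$-weighted total of all payments is at most $C^*+R$. Again $F+R\le H^*+C^*+R$.
\end{remark}

\section{Improving the JRP competitive ratio to 3.957}\label{sec:tuned}

For a single item type, Shmoys et al.~\cite{SSU} improve their ratio from $3$ to $1+\phi$ by spending less on early service. We apply this idea at every level. A node of depth $j$ has \emph{height} $L+1-j$. Define $\rho_0=1$ and, for $h\ge1$,
\[
\rho_h=1+\frac{\rho_{h-1}+\sqrt{\rho_{h-1}^2+4}}{2},\qquad \lambda_h=\frac1{\rho_h-\rho_{h-1}} .
\]
Then $1<\rho_h-\rho_{h-1}<1+1/\rho_{h-1}$, so $\lambda_h<1$. Also $(\rho_h-2)(\rho_h-\rho_{h-1})=\rho_{h-1}$, which gives
\begin{equation}\label{eq:rho}
\rho_h=2+\lambda_h\rho_{h-1}=\rho_{h-1}+1/\lambda_h .
\end{equation}

\paragraph{Modification to the algorithm:}
Call a payment to $d$ \emph{old} if it is credited to a node that the algorithm has already ordered at some time $u\ge a_d$. The algorithm \ALGT{} makes two changes at each node $v$ of height $h$.
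\begin{itemize}
\item The allowance in \textsc{Order}$(v)$ is $\lambda_hK_v$.
\item An old payment of amount $\varepsilon$ credited to $v$ raises $c_v$ by $\varepsilon/\lambda_h$ and leaves $b_d$ unchanged. It stops when $\varepsilon=\beta$ or $c_v=K_v$, and \textsc{Pay} returns $\varepsilon$.
\end{itemize}
Facts (i)--(iii), the bound on the number of calls, and Lemma~\ref{lem:back} hold with the same proofs. We check that the lower bound survives.

\begin{lemma}\label{lem:tuned}
The forced payments of \ALGT{} satisfy $F\le\OPT$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:miss}, the misses that are not old total at most $H^*$. Every other safe payment is old or a hit, and so is credited to some node. Consider those credited to a node $v$ of height $h$ during a cycle $(u,u']$, and suppose there is at least one. They total at most $K_v$, since $\lambda_h<1$. If $\OPT$ orders $v$ during the cycle, we charge them to that order.

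Otherwise, the proof of Lemma~\ref{lem:hit} shows that each hit among them has $a_d\le u$. So all of them are old, and they total at most $\lambda_hK_v$. By Lemma~\ref{lem:back}, node $v$ made safe payments totalling $\lambda_hK_v$ at time $u$, and we charge to those. Hence $F+R\le H^*+C^*+R$.
\end{proof}

\begin{theorem}\label{thm:tuned}
\ALGT{} is $\rho_L$-competitive on trees with $L$ levels. This ratio is $\rho_1=1+\phi$ for single-item lot-sizing, $\rho_2<3.957$ for the JRP, and at most $L+\ln L+2$ in general.
\end{theorem}

\begin{proof}
Let $h(v)$ be the height of $v$, and take $\beta_v=0$ outside \textsc{Order}$(v)$. Define
\[
\Psi=(\text{ordering cost so far})+\sum_d b_d+\sum_v\Big((\rho_{h(v)}-1)\,c_v+\rho_{h(v)-1}\,\beta_v\Big).
\]
Initially $\Psi=0$, and at the end $\Psi$ is at least the cost of the algorithm. By \eqref{eq:rho}, ordering a node $v$ of height $h$ changes $\Psi$ by $K_v-(\rho_h-1)K_v+\rho_{h-1}\lambda_hK_v=0$. Discarding an unspent allowance cannot increase $\Psi$.

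Consider a payment of amount $\varepsilon$ credited to a node of height $h$, where $h=0$ if it is not credited. If it is not old, the budget and counter terms rise by $\varepsilon+(\rho_h-1)\varepsilon=\rho_h\varepsilon$. If it is old, they rise by $(\rho_h-1)\varepsilon/\lambda_h$, which also equals $\rho_h\varepsilon$ by \eqref{eq:rho}. If a node makes the payment, then that node has height greater than $h$ by (ii), so its allowance term falls by at least $\rho_h\varepsilon$. Thus only forced payments increase $\Psi$, and at the end $\Psi\le\rho_LF\le\rho_L\OPT$ by Lemma~\ref{lem:tuned}.

The values of $\rho_1$ and $\rho_2$ follow from the definition. Finally, $\rho_{h-1}\ge h$ gives $\rho_h-\rho_{h-1}\le1+1/h$, and summing over $h\in[L]$ yields $\rho_L\le L+\ln L+2$.
\end{proof}

\end{document}
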